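\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\LL}{\mathcal L}
\newcommand{\N}{\mathcal N}
\newcommand{\M}{\mathbf M}
\newcommand{\X}{\mathcal X}

\begin{document}
\title{An asymptotic formula in the Karatsuba divisor problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For a fixed integer $a\ne0$ we prove that
$\sum_{p\le x}1/\tau(p+a)=\mathcal K(a)x(\ln x)^{-3/2}+O\bigl(x(\ln x)^{-2}e^{c\sqrt{\ln\ln x}}\bigr)$,
where $\mathcal K(a)$ is an explicit Euler product. The same remainder is obtained for every divisor-bounded multiplicative function on shifted primes.

Bibliography: 18 titles.
\end{abstract}

\section*{Introduction}

The Karatsuba divisor problem, posed in 2004, asks for the asymptotic behaviour of
$$\Phi_a(x)=\sum_{p\le x}\frac1{\tau(p+a)}.$$
(Terms with $p+a\le0$ are omitted.) It has two classical relatives. The sum of $\tau(p+a)$ was studied by Titchmarsh \cite{Ti} and evaluated unconditionally by Linnik \cite{Li}. The sum of $1/\tau(n)$ was evaluated by Ramanujan \cite{Ra}.

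Using Selberg's sieve, Iudelevich \cite{Iu} proved for $a\ge1$ that
$$\Phi_a(x)\le(4K(a)+o(1))\frac{x}{(\ln x)^{3/2}}$$
with an explicit $K(a)$. Gabdullin, Iudelevich and Konyagin \cite{GIK} obtained a lower bound of the same order for $a=-1$ and conjectured an asymptotic formula.

In 2026 a determinant method for shifted primes was introduced by OpenAI \cite{OA} and developed in \cite{LWW}, \cite{JLL}, \cite{Hu}. The strongest result known to us is due to Hughes \cite[Theorem~7]{Hu}, who compares the primes with a sieve model against a general multiplicative function. Once the model sum is evaluated, his theorem gives an asymptotic formula for $\Phi_a(x)$ with remainder $O(x(\ln x)^{-7/4+\varepsilon})$. We double the exponent saved over the main term.

\begin{theorem}\label{t1}
There is an absolute constant $c$ such that, for every fixed integer $a\ne0$,
$$\Phi_a(x)=\mathcal K(a)\frac{x}{(\ln x)^{3/2}}+O_a\biggl(\frac{x}{(\ln x)^2}\,e^{c\sqrt{\ln\ln x}}\biggr),$$
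where
$$\mathcal K(a)=\frac1{\sqrt\pi}\prod_{p\mid a}\sqrt{\frac p{p-1}}\ \prod_{p\nmid a}\sqrt{\frac p{p-1}}\Bigl(p\ln\frac p{p-1}-\frac1{p-1}\Bigr).$$
\end{theorem}

Here $\mathcal K(-1)$ is the constant conjectured in \cite{GIK}. For $a\ge1$ we have $\mathcal K(a)=K(a)\prod_{p\mid a}(p\ln\frac p{p-1})^{-1}$.

By the Hardy--Littlewood conjecture, the $p$ for which $p+a$ is a prime or twice a prime should contribute $\asymp x/(\ln x)^2$ to $\Phi_a(x)$. Our remainder thus reaches the scale of the twin prime problem, up to the factor $e^{c\sqrt{\ln\ln x}}$, which we have not been able to remove.

Theorem~\ref{t1} comes from a general comparison. Let $c_t(n)$ be the Ramanujan sum and let
$$\Lambda_R(n)=\sum_{t\le R}\frac{\mu(t)}{\varphi(t)}c_t(n)$$
be the usual major arc approximation to $\Lambda$.

\begin{theorem}\label{t2}
For every $\varkappa\ge1$ there are constants $B,c$ such that, for $R=(\ln x)^B$, $a\ne0$ and every multiplicative $f$ with $|f|\le\tau^\varkappa$,
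$$\sum_{n\le x}(\Lambda(n)-\Lambda_R(n))f(n+a)\ll_{a,\varkappa}\frac x{\ln x}\,e^{c\sqrt{\ln\ln x}}.$$
\end{theorem}

For $|f|\le\tau_k$ the remainder in \cite{Hu} is $x(\ln x)^{k/2-1+\varepsilon}$. It is shown there, for the sieve model, that $o(x/\ln x)$ cannot hold uniformly in $f$. Our implied constants are ineffective.

We now describe the method. As in \cite{OA}, \cite{LWW}, \cite{Hu}, we write $n+a=d\ell$, where $d$ has many prime factors, and apply Cauchy's inequality in $\ell$. This produces a graph defined by a determinant equation. We also take from those papers the idea of attaching lists of primes to the vertices, and the description of divisibility by random projective lines.

In those papers the graph is treated by high traces, in the tradition of \cite{HR}, \cite{Pi}, and the primes in $d$ are at most $\exp((\ln x)^{1/2})$. We proceed differently and admit primes up to $\exp((\ln x)^{1-o(1)})$. By repeated squaring we turn a large correlation along the edges into a correlation between a dense set of nearby fractions. The lifted graph is periodic, so this contradicts a fourth moment estimate for Dirichlet polynomials. The last step is akin to the multiplicity argument of Sarnak and Xue \cite{SX}.

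\section{Auxiliary results}

Throughout, $x$ is large, $L=\ln x$, $\LL=\ln L$, $\sigma=10^{-3}$ and $e(y)=e^{2\pi iy}$. Implied constants may depend on $a$ and on the fixed parameters. In this section the exponent $C$ is absolute and may vary from line to line. A sequence is \emph{moderate} if it is $\ll(L\tau(n))^C$. A \emph{weight at scale} $X$ is a smooth function supported on $y\asymp X$ with $w^{(j)}\ll_jX^{-j}$.

\begin{lemma}\label{l1}
Let $0\le h\le\tau^\varkappa$ be multiplicative, and put $\mathcal E=\exp\sum_{p\le x}h(p)/p$.

{\rm(a)} If $0\le y\ll x$, $x^{1/2}\le Y\ll x$, $q\le Y^{1/2}$ and $(b,q)=1$, then the sum of $h(n)$ over $y<n\le y+Y$, $n\equiv b\pmod q$, is $\ll Y\mathcal E/(\varphi(q)L)$.

{\rm(b)} $\sum_{p\le x}h(p+a)\ll x\mathcal E/L^2$.

{\rm(c)} Let $|b_n|\le1$. A $1$-separated set of $v\in[0,U]$ with $|\sum_{N\le n\le2N}b_nn^{iv}|\ge V$ has at most $U^{o(1)}(N^2V^{-2}+N^{18/5}V^{-4}+UN^{12/5}V^{-4})$ elements.

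{\rm(d)} If $A$ is fixed, $\chi$ has modulus at most $L^A$, $|v|\le x^2$ and $x^{\sigma/2}\le y\le x$, then $\sum_{n\le y}\mu(n)\chi(n)n^{iv}\ll yL^{-A}$.
\end{lemma}

\begin{proof}
For (a), (b), (c) see \cite{Sh}, \cite[Theorem~1.1]{Po} and \cite[Theorem~1.1]{GM}. Part (d) is the standard consequence of Siegel's theorem and the Vinogradov--Korobov zero-free region.
\end{proof}

\begin{lemma}\label{l2}
There is an absolute $c_0\in(0,\sigma/10)$ with the following property. Let $|\psi|\le1$ have period $t\le x^{c_0}$ and mean $\psi_0$. Let $w\in C^1$ be supported on $y\asymp X$, where $x^{\sigma/2}\le X\ll x$. Then, for $|v|\le x^2$ and $0\le\vartheta\le1$,
$$\sum_n\psi(n)w(n)(n+\vartheta)^{iv}=\psi_0\int w(y)(y+\vartheta)^{iv}dy+O\Bigl(Xx^{-c_0}\int|w'|\Bigr).$$
\end{lemma}

\begin{proof}
Split the sum into classes modulo $t$. If $|v|\le X^{1/2}$, comparison with the integral costs $O(tX^{1/2}\int|w'|)$. Otherwise the integral is $O(X^{1/2}\int|w'|)$. In that case $|v|$ lies between two fixed positive powers of $X/t$, so van der Corput's derivative tests \cite[Chapter~8]{IK} save a fixed power of $x$ in each class.
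\end{proof}

We put $\eta=c_0/500$, $T=\lfloor x^{5\eta}\rfloor$ and $U=xT^3$.

\begin{lemma}\label{l3}
Let $r\le x$, and let $\varrho(m)$ be the density of the $n$ with $umn\equiv b\pmod r$. If $I_1,I_2$ are intervals, the number of solutions $(m,n)\in I_1\times I_2$ is
$$|I_2|\sum_{m\in I_1}\varrho(m)+O\bigl((b,r)^3\tau(r)^2L^2r^{1/2}(1+|I_1|/r)\bigr).$$
\end{lemma}

\begin{proof}
Cancel $(u,r)$. Then fix and cancel the greatest common divisor of $m$ and the new modulus. The product of these two numbers divides $(b,r)$. We are left with congruences $n\equiv b_1\overline{m_1}\pmod{r_1}$, where $(b_1,r_1)\le(b,r)$. Detect them by additive characters. The zero frequency gives the main term. For the others, complete the sum over $m_1$ and use Weil's bound $|S(k,l;r_1)|\le\tau(r_1)(k,l,r_1)^{1/2}r_1^{1/2}$.
\end{proof}

\begin{lemma}\label{l4}
Let $\chi$ be primitive modulo $q$, let $\chi'$ be a character modulo $q'$, and let $r=qq'\le x$. The mean $\mathcal J(b,b')$ of $\chi(uj+b)\overline{\chi'}(u'j+b')$ over $j\bmod r$ satisfies
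$$|\mathcal J(b,b')|^2\ll L\,(u,q)\,(ub'-u'b,r^2)/q.$$
\end{lemma}

\begin{proof}
The Fourier coefficients of $\chi$ are at most $q^{-1/2}$ in modulus. On averaging over $j$, each frequency of $\chi'$ pairs with at most $(u,q)$ of them. By Parseval's identity, the mean of $|\mathcal J|^2$ over $b,b'\bmod r$ is therefore at most $(u,q)/q$. On the other hand, $|\mathcal J|$ is constant on the points $\lambda(b,b')+j(u,u')$ with $(\lambda,r)=1$. There are at least $r\varphi(r)/(ub'-u'b,r^2)$ such points.
\end{proof}

Let $A_0$ be a large constant. Suppose that the reals $P,P_1$ and the positive integers $J,K$ satisfy
\begin{equation}\label{par}
\ln P\ge\LL^2,\quad P_1\ge P^2,\quad K\le\LL^{2/3},\quad J^K\ge L^{A_0},\quad(J\ln P_1)^2\le L\ln P.
\end{equation}
Then $J\le L^{1/2}$, $J$ exceeds every fixed power of $\LL$, $L^K=P^{o(1)}$, and $H:=P_1^{J\LL}=x^{o(1)}$.

Let $\mathcal P$ and $\mathcal Q$ be the sets of primes in $(P/2,P]$ and $(P,P_1]$. Let $\mathcal D$ be the set of square-free $d=pq_1\cdots q_K\in(D,2D]$ with $p\in\mathcal P$, $q_j\in\mathcal Q$. We assume that $\mathcal D$ is non-empty, so $P^3\le D\le x^{o(1)}$.

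Fix coefficients $|\theta_d|\le1$. Fix a weight $0\le w_*\le1$ that equals $1$ on $[x/D,2x/D]$ and is supported in $[x/(2D),3x/D]$. We study the seminorm
$$\N(b)=\biggl(\frac1{xD}\sum_\ell w_*(\ell)\Bigl|\sum_{d\in\mathcal D}\theta_d\,b(d\ell-a)\Bigr|^2\biggr)^{1/2}.$$
If $b$ is moderate, each pair $d,d'$ contributes $O(L^C/D^2)$ to $\N(b)^2$, by Cauchy's inequality and Lemma~\ref{l1}(a). Hence
\begin{equation}\label{triv}
\N(b)\ll L^C,\quad\text{and the pairs with $(d,d')>1$ contribute }O(L^C/P).
\end{equation}

Let $x^\sigma\ll M\ll x^{1/3}$ and $MN\asymp x$, and let $C_1\ge2$ be fixed. A \emph{vertex} is a pair of integers $u=(m,n)$ with $M\le m\le C_1M$; the integer $n$ is unrestricted. For coprime $d,d'\in\mathcal D$ we draw an \emph{arrow} from $(u,d)$ to $(u',d')$ if
$$m'n+a=d\ell,\qquad mn'+a=d'\ell$$
for some integer $\ell$. This relation is symmetric, is preserved by $(n,n')\mapsto(n+dm,n'+d'm')$, and implies
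\begin{equation}\label{det}
dmn'-d'm'n=a(d'-d).
\end{equation}
For functions periodic in $n$, we write $\M$ for the mean over $m$ and $n$.

Let $g=\gcd(m,n)$. Let $\gamma\in SL_2(\mathbb Z)$ have first column $u/g$ and upper right entry in $[0,m/g)$. For an arrow write $(d'm',dn')^{\top}=\gamma z$. Then
$$z_2=a(d'-d)/g,\qquad(z_2,dd')=1,\qquad z_1\ll gD.$$
The first row of $\gamma$ annihilates $z$ modulo $d'$, and the second row annihilates $z$ modulo $d$.

A \emph{constraint} requires a given row of $\gamma$ to annihilate a given non-zero vector modulo a prime. A \emph{system} is a set of constraints, at most one for each prime and row. We write $\Pi$ for the product of the moduli of its constraints.

Let $G=L^{A_1}$, where $A_1\ge3$ is fixed. Call $(u,d)$ \emph{regular} if $g\le G$ and at most $G^3$ arrows leave it.

\begin{lemma}\label{l5}
If $\Pi\le M/g$, the vertices with given $g$ that satisfy a given system have mean $O(g^{-2}\Pi^{-1})$. For each $d$, the mean number of arrows leaving irregular pairs $(u,d)$ is $O(1/G)$.
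\end{lemma}

\begin{proof}
Write $\Pi=\Pi_1\Pi_2$ according to the rows. There are $O(M^2/(g^2\Pi_1))$ possible first rows, and each determines $m$ and $n\bmod m$. Replacing $n$ by $n+jm$ adds $j$ times the first row to the second. Since $\det\gamma=1$, the remaining constraints leave at most one class $j\bmod\Pi_2$. This proves the first claim.

Given $d$ and $g$, there are $O(D/g)$ possible $d'$, and none unless $g\ll D$. For each there are $O(gD)$ vectors $z$. So the mean number of arrows is $O(g^{-2})$. For two arrows from $(u,d)$ the vectors are parallel modulo $d$, which leaves $O(g)$ choices for the second vector. Hence the mean square of the number of arrows, for given $g$, is $\ll\sum_{d',d''}[d',d'']^{-1}\ll L^3$. The required mean is thus $\ll\sum_{g>G}g^{-2}+GL^3/G^3$.
\end{proof}

From now on we keep only the arrows with both ends regular. Say that $\tilde u$ is \emph{near} $u$ if $0<|Em\tilde n-\tilde E\tilde mn|\le H$ for some positive integers $E,\tilde E\le H$.

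A $\mathcal P$-\emph{slot} holds a uniformly random prime from $\mathcal P$. A $\mathcal Q$-\emph{slot} holds $q\in\mathcal Q$ with probability proportional to $1/q$. Slots are independent, and any slot holds a given prime $q$ with probability at most $L/q$. A \emph{register} consists of one $\mathcal P$-slot and $K$ $\mathcal Q$-slots. Let $\nu(d)$ be the probability that its product is $d$. For $d\in\mathcal D$ we have $D\nu(d)\gg\LL^{-K}\ge L^{-1/2}$.

\begin{lemma}\label{l6}
Let $Z_d$ count the pairs of arrows $(u,d)\to(\cdot,d')$ and $(\tilde u,d)\to(\cdot,d'')$ such that $d'$ and $d''$ have the same prime from $\mathcal P$. Put $Z=\sum_d\nu(d)Z_d$. For all $u$ outside a periodic set of mean at most $1/P$, we have $Z\le P^{-1+\eta}$ for every $\tilde u$ near $u$.
\end{lemma}

\begin{proof}
We may assume that $g,\tilde g\le G$. The integer matrix $\Theta=\gamma^{-1}\operatorname{diag}(\tilde E,E)\tilde\gamma$ has determinant $E\tilde E$, and $\Theta_{21}=(Em\tilde n-\tilde E\tilde mn)/(g\tilde g)\ne0$. Writing
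$$\gamma=\begin{pmatrix}m/g&0\\ n/g&g/m\end{pmatrix}\begin{pmatrix}1&\vartheta\\0&1\end{pmatrix},\qquad0\le\vartheta<1,$$
and likewise for $\tilde\gamma$, we see that all entries of $\Theta$ are $O(GH)$. Fix one of the at most $H^7$ choices of $g,\tilde g,E,\tilde E,\Theta$. Then $u$ determines $\tilde u$. So $Z$ is a periodic function of $u$, taken to be $0$ when there is no such $\tilde u$.

We claim that for every system $\mathcal C$ with $\Pi(\mathcal C)\le x$ there are $\lambda(\mathcal C')\ge0$ such that
\begin{equation}\label{step}
\mathbf 1_{\mathcal C}Z\le\sum_{\mathcal C'}\lambda(\mathcal C')\mathbf 1_{\mathcal C'},\qquad\sum_{\mathcal C'}\lambda(\mathcal C')\frac{\Pi(\mathcal C)}{\Pi(\mathcal C')}\le P^{-1+o(1)},
\end{equation}
where $\mathcal C'\supseteq\mathcal C$ and $\Pi(\mathcal C')\le(2D)^3\Pi(\mathcal C)$. Call the last sum in \eqref{step} the cost. Call the $O(L)$ prime factors of $\Pi(\mathcal C)E\tilde E\Theta_{21}$ \emph{old}. We split $Z$ into three parts.

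(i) \emph{$d$ has an old prime.} Since $Z_d\le G^6$, the cost is $O(G^6KL^2/P)$.

(ii) \emph{$d$ has no old prime, but $d'$ has one.} Bound the number of second arrows by $G^3$. Let $l$ be the product of the primes of $d'$ at which $\mathcal C$ constrains the first row. Then $z_1$ lies in at most one class modulo $l$, so there are $O(GD/l)$ vectors $z$. Each adds constraints with product $dd'/l$. There are $O(LD/P)$ values of $d'$, so the cost is $O(G^4L/P)$.

(iii) \emph{$dd'$ has no old prime.} Let $p\in\mathcal P$ divide $d'$ and $d''$, and let $z,\tilde z$ be the vectors of the two arrows. The first and second rows of $\gamma$ annihilate $\Theta\tilde z$ modulo $d''$ and $d$ respectively. Hence $\det(z,\Theta\tilde z)\equiv0\pmod{pd}$, that is,
$$(\Theta_{21}z_1-\Theta_{11}z_2)(\Theta_{21}\tilde z_1+\Theta_{22}\tilde z_2)\equiv-E\tilde Ez_2\tilde z_2\pmod{pd}.$$
Both $\Theta_{21}$ and the right side are units modulo $pd$. By Lemma~\ref{l3} and $D\ge P^3$, there are at most $DP^{-1+o(1)}$ pairs $(z_1,\tilde z_1)$ for given $d,d',d''$.

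Each pair adds constraints with product $dd'l$, where now $l$ is the product of those primes of $d''$ that are not old and do not divide $d'$. There are $L^{O(K)}$ possibilities for $d''/l$, so $\sum_{d''}1/l\le P^{o(1)}$. Since $\sum1/d'\ll1$, the cost is at most $P^{-1+o(1)}$.

This proves \eqref{step}. Apply it $k=\lfloor\ln M/(4\ln D)\rfloor$ times and use Lemma~\ref{l5}. We get $\M Z^k\ll P^{(-1+o(1))k}$. So the exceptional set has mean at most $H^7P^{-\eta k/2}$. This is less than $1/P$, because \eqref{par} gives $k\ln P\gg J^2(\ln P_1)/K$.
\end{proof}

Given finitely many slots, a \emph{state} $s$ consists of their contents and a vertex. Let $E$ be the product of the contents. The \emph{position} of $s$ is $\xi(s)=n/(Em)$, and the \emph{shift} $S$ replaces $n$ by $n+Em$. The mean $\M$ now includes the slots. We use the inner product
$$\langle\phi,\psi\rangle=\frac1N\,\mathbf E\sum_n\phi\overline\psi,$$
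where $\mathbf E$ averages over the slots and over $m$. A kernel acts by $W\phi(s)=\sum_{s'}W(s,s')\phi(s')$.

To each register we attach the kernel
$$F(s,s')=\frac{\overline{\theta_d}\,\theta_{d'}}{G^4K!\,D\nu(d)}.$$
Here $d,d'$ are the products of the register in $s,s'$, all other slots must agree, and $(u,d)\to(u',d')$ must be an arrow. Otherwise $F(s,s')=0$. The operator $F$ is self-adjoint and commutes with $S$. By \eqref{det}, one step changes $\xi$ by $O(1/(EM^2))$.

If $\phi$ depends only on the vertex, the average of $F\phi$ over the register is
$$F_0\phi(u)=\frac1{G^4D}\sum_{(u,d)\to(u',d')}\overline{\theta_d}\,\theta_{d'}\phi(u').$$
Put $\lambda(\phi)=\|F_0\phi\|/\|\phi\|$.

A \emph{word} $W$ of length $l$ is an average of products of $l$ operators $F$. Let $W^+$ be the same word with all $\theta_d=1$. The row sums of $F^+$ are $o(1)$. Arrows map progressions of step $dm$ to progressions of step $d'm'\asymp dm$. With the symmetry of $F^+$, these facts give
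\begin{equation}\label{con}
\|W\|\le1,\qquad W^+1\le1,\qquad\M(W^+\psi)\le\M\psi\quad\text{for periodic }\psi\ge0.
\end{equation}

We call $W$ \emph{admissible} if it is unchanged by reversing all its products and
$$\langle W\phi,\phi\rangle\ge\lambda(\phi)^l\|\phi\|^2$$
for every $\phi\ne0$ depending only on the vertex.

We call $W$ \emph{$(\rho,\varepsilon)$-flat} for a function $\zeta$ of the state if $W^+=W'+W''$, where the kernels $W',W''$ are non-negative, commute with $S$, and satisfy
$$\sum_{\zeta(s')=y}W'(s,s')\le\rho\quad\text{for all }s,y,\qquad\M(W''1)\le\varepsilon.$$
By \eqref{con}, flatness is preserved by left multiplication by a word. It is also preserved by averaging and by adding idle slots.

Finally, let $V$ be a bounded self-adjoint operator with one \emph{marked} $\mathcal P$-slot. Replace this slot by $k$ new ones. Let $V_j$ act as $V$ on the $j$th new slot, the unmarked slots and the vertex. Let $\overline V$ be $V$ followed by averaging over the marked slot; it is self-adjoint on functions independent of that slot. Average over the new slots in turn and apply Jensen's inequality to the spectral measure. For even $k$ and $\phi$ depending only on the vertex, this gives
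\begin{equation}\label{pow}
\langle V_1\cdots V_k\phi,\phi\rangle=\langle\overline V^k\phi,\phi\rangle\ge\bigl(\langle V\phi,\phi\rangle/\|\phi\|^2\bigr)^k\|\phi\|^2.
\end{equation}

\begin{lemma}\label{l7}
Suppose that $L^{A_0/2}\ge4L^2G$. There is an admissible word $V$ on $O(JK)$ slots, of length at most $24\ln P/(A_0\LL)$, which is $(2P^{-1+2\eta},LP^{-\eta})$-flat for the prime in a marked $\mathcal P$-slot.
\end{lemma}

\begin{proof}
\emph{The initial word.} Take one $\mathcal P$-slot and $K$ groups of $J$ $\mathcal Q$-slots. Choosing a slot from each group gives $J^K$ registers. Let $Y$ be the average of their operators. Put into $Y''$ the steps from states with a repeated prime and the steps to states with $\gcd(n',E')>1$. Their mean is $O(J^2K^2L/P)$.

For any other step from a given $s$, the reduced numerator of $\xi(s')$ is $n'/\gcd(m',n')\ne0$. So $\xi(s')$ leaves at most $G$ values of $n'$. Each value determines
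$$\frac{E'm'}E=\frac{d'm'}d=\frac{mn'+a}{n+a/m'}.$$
Hence it determines $m'$, then the reduced fraction $d'/d$, and then the register. Thus $Y$ is $(\rho_0,P^{-\eta})$-flat for $\xi$, with $\rho_0=GL^{-A_0}$.

Take two copies of $Y$ on disjoint sets of slots and put $W^{(0)}=\frac12(Y_1Y_2+Y_2Y_1)$. This word is equally flat. It is admissible because $\langle W^{(0)}\phi,\phi\rangle=\|F_0\phi\|^2$.

\emph{From positions to primes.} Let $W$ be an admissible word of length $l\le L$ on $O(JK)$ slots which is $(\rho,\varepsilon)$-flat for $\xi$. Add a new register, mark its $\mathcal P$-slot, and put $V=FWF$. The form $\langle W\phi,\phi\rangle$ is non-negative, hence convex, on functions of the vertex. Also $\lambda(F_0\phi)\ge\lambda(\phi)$ by Cauchy's inequality. Averaging over the new register, we get
$$\langle V\phi,\phi\rangle\ge\langle WF_0\phi,F_0\phi\rangle\ge\lambda(\phi)^{l+2}\|\phi\|^2.$$
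So $V$ is admissible.

Let $F^+(t;p)$ be the mass of the steps from $t$ that end with marked prime $p$. Put $Q(s,p)=\sum_tW'(s,t)F^+(t;p)$. The states $t$ of any one position contribute at most $\rho$ to $Q(s,p)$. Therefore
$$\sum_pQ(s,p)\bigl(Q(s,p)-\rho\bigr)_+\le\sum_{\xi(t)\ne\xi(\tilde t)}W^+(s,t)W^+(s,\tilde t)\sum_pF^+(t;p)F^+(\tilde t;p).$$
The vertices of $t$ and $\tilde t$ are near each other, since $0<|\xi(t)-\xi(\tilde t)|\ll L/M^2$ and $E\le P_1^{O(JK)}$. The kernel $W^+$ does not involve the new register. The average of the last sum over that register is at most $\min(1,Z)$. By Lemma~\ref{l6} and \eqref{con}, the right side has mean at most $2P^{-1+\eta}$.

Hence the pairs with $Q(s,p)>\rho+P^{-1+2\eta}$ carry mean mass at most $2P^{-\eta}$. It follows that $WF$, and so $V$, is $(\rho',\varepsilon')$-flat for the marked prime, where
$$\rho'=\rho+P^{-1+2\eta},\qquad\varepsilon'=\varepsilon+2P^{-\eta}.$$

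\emph{From primes to positions.} The word $\frac12(V_1V_2+V_2V_1)$ has length $2l+4$ and is admissible by \eqref{pow}. Apart from mean mass $2\varepsilon'$, it gives each final pair of marked primes $p_1,p_2$ mass at most $\rho'^2$. Apart from a further $4/P$, neither prime divides the final $n$. Then both divide the reduced denominator of the final position, which has at most $L$ prime factors. So this word is $(L^2\rho'^2,2\varepsilon'+4/P)$-flat for $\xi$.

\emph{Iteration.} Starting from $W^{(0)}$, we obtain admissible words $W^{(j)}$ of length $6\cdot2^j-4$. They are $(\rho_j,(6\cdot2^j-5)P^{-\eta})$-flat for $\xi$, where $\rho_{j+1}=L^2(\rho_j+P^{-1+2\eta})^2$. Stop at the first $j$ with $\rho_j<P^{-1+2\eta}$.

Until then each step at least squares the small number $4L^2\rho_j$, and $4L^2\rho_0\le L^{-A_0/2}$. Thus $2^j\le4\ln P/(A_0\LL)$ throughout. Each step adds $K+2$ slots, and $j\ll\LL$. For the final $j$, the word $V=FW^{(j)}F$ has the required properties.
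\end{proof}

Let $\beta$ be supported on $[N,C_1N]$. We call $\beta$ \emph{uniform} if it is moderate and
$$\Bigl|\sum_n\beta(n)e(bn/t)n^{iv}\Bigr|\le NT^{-2}\qquad(b\in\mathbb Z,\ t\le T,\ |v|\le U).$$

\begin{lemma}\label{l8}
Let $\beta$ be uniform, let $\Delta=Tx^{-1+o(1)}$, and put
$$\Gamma(h,n,h',n')=\frac1T\sum_{j=1}^T\overline{\beta(n+jh)}\,\beta(n'+jh').$$
The sum of $|\Gamma|^2$ over positive integers with $n/h,\,n'/h'\in[T,Tx^{o(1)}]$ and $|n/h-n'/h'|\le\Delta$ is at most $N^4T^{-3}x^{-1+o(1)}$.
\end{lemma}

\begin{proof}
We may assume that $1/\Delta$ is an integer. Let $w\ge0$ be smooth, equal to $1$ on $[0,2]$ and supported in $[-1,3]$. Put $w_k(\xi)=w(\xi/\Delta-k)$. Majorize the summation conditions by $\sum_kw_k(n/h)w_k(n'/h')$, expand $|\Gamma|^2$, and translate $n,n'$. The sum is at most
$$\frac2T\sum_{0\le t<T}\sum_k|S_{t,k}|^2,\qquad S_{t,k}=\sum_{h,n\ge1}w_k(n/h)\overline{\beta(n)}\beta(n+th),$$
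where $T/2\le k\Delta\le Tx^{o(1)}$.

For $t=0$ we count quadruples with $n,n'\asymp N$, $h,h'\ll N/T$ and $|hn'-h'n|\ll\Delta N^2/T^2$. Choose $n$, $h'$ and the difference, and use the divisor bound. This gives $\sum_k|S_{0,k}|^2\le N^4T^{-2}x^{-1+o(1)}$.

For $t\ge1$ consider the measure with mass $\overline{\beta(n)}\beta(n_1)$ at $\ln(n_1/n)$ for all $n_1\equiv n\pmod t$. Its Fourier transform is
$$\frac1t\sum_{b\bmod t}|B_b(v)|^2,\qquad B_b(v)=\sum_n\beta(n)e(bn/t)n^{iv}.$$
The number $S_{t,k}$ is the integral of $w_k(t/(e^y-1))$ against this measure. These functions of $y$ are smooth bumps with bounded overlap. Their widths lie between $x^{-1-o(1)}/T$ and $x^{-1+o(1)}$. So the frequencies $|v|>U$ are negligible, and Cauchy's inequality and Plancherel's identity give
$$\sum_k|S_{t,k}|^2\le x^{-1+o(1)}\max_b\int_{-U}^U|B_b(v)|^4dv+O(1).$$
By Lemma~\ref{l1}(c) and uniformity, the integral is at most $x^{o(1)}(N^4T^{-4}+N^{18/5}+UN^{12/5})$. Since $N\gg x^{2/3}$, the first term dominates, and the lemma follows.
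\end{proof}

We can now prove the main bilinear estimate.

\begin{lemma}\label{l9}
Let $A$ be fixed and let $A_0$ be large enough in terms of $A$. If $\alpha$ is moderate and supported on $[M,C_1M]$, and $\beta$ is uniform, then $\N(\alpha*\beta)\le L^{-A}$.
\end{lemma}

\begin{proof}
Suppose not, and put $\phi(m,n)=\overline{\alpha(m)}\beta(n)$. Replace $w_*$ by $1$, expand the square and use \eqref{triv}. The sum of $\overline{\theta_d}\theta_{d'}\phi(u')\overline{\phi(u)}$ over all arrows, kept or not, is then $\gg xDL^{-2A}$.

By Lemma~\ref{l5}, only $O(xD/G)$ non-zero terms come from discarded arrows. By Lemma~\ref{l1}(a), the sum of the squared moduli of all terms is $O(xDL^C)$. So the discarded arrows are negligible if $A_1$ is large in terms of $A$, and $\langle F_0\phi,\phi\rangle\gg G^{-4}L^{-2A}$. As $\|\phi\|\ll L^C$, both $\|\phi\|^2$ and $\lambda(\phi)$ exceed $L^{-A_2}$ for some $A_2=A_2(A)$. For large $A_0$, the word of Lemma~\ref{l7} therefore satisfies
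$$\langle V\phi,\phi\rangle\ge P^{-\eta/10}\|\phi\|^2.$$

Let $p(s)$ be the marked prime of $s$, and put $\rho=4P^{-1+2\eta}$. Call $(s,p)$ \emph{heavy} if $\sum_{p(s')=p}V^+(s,s')>\rho$. By flatness, heavy pairs carry mean mass at most $2LP^{-\eta}$. Form $V_*$ from $V$ by deleting the entries for which $(s,p(s'))$ or $(s',p(s))$ is heavy. Then $V_*$ is self-adjoint and commutes with $S$.

The heavy mass has period $Em\le N$ in $n$, and $\|\phi\|_4\ll L^C$. By symmetry and H\"older's inequality, the deletion changes $\langle V\phi,\phi\rangle$ by $O(L^CP^{-\eta/2})$. Hence $\langle V_*\phi,\phi\rangle\ge P^{-\eta/5}\|\phi\|^2$.

Let $W$ be the product of $k$ copies of $V_*$, as in \eqref{pow}. Here $k$ is the largest even number such that $h=Em\le N/(2T)$ in every state. There are $o(L/\LL)$ slots, and in every state
$$h=\frac NTx^{o(1)},\qquad P^k=\frac{N^2}{T}x^{-1+o(1)}.$$
By \eqref{pow}, $\langle W\phi,\phi\rangle\ge x^{-\eta}$. Since $W$ commutes with $S$, we may replace $\phi$ by $\phi\circ S^j$ and average over $1\le j\le T$. This gives
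$$x^{-\eta}\le\frac{x^{o(1)}}N\,\mathbf E\sum_n\sum_{s'}|W(s,s')|\,|\Gamma(h,n,h',n')|.$$
In the non-zero terms $N/2\le n,n'\le C_1N$ and $|n/h-n'/h'|\le Tx^{-1+o(1)}$.

The probability that $Em$ equals a given $h$ is at most $x^{o(1)}/h$, since each slot must hold one of at most $L$ primes. Given $s$ and $h'$, there are at most $L^k$ choices for the final marked primes. Each choice has mass at most $\rho^k$. Thus every quadruple $(h,n,h',n')$ has mass at most
$$x^{o(1)}TN^{-2}(L\rho)^k\le x^{1+2\eta+o(1)}T^2N^{-4}.$$
The total mass is $O(1)$. Cauchy's inequality and Lemma~\ref{l8} now give $x^{-2\eta}\le x^{2\eta+o(1)}/T$. This contradicts $T\asymp x^{5\eta}$.
\end{proof}

From now on $L^B\le R\le L^{B+1}$ with $B$ fixed. An \emph{atom} is either a weight $w$ at some scale $X$ (a smooth atom) or $w(n)\mu(n)\mathbf 1_{n\le(8x)^{1/4}}$ (a M\"obius atom). It is \emph{long} if $X\ge x^\sigma$.

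Consider pairs $(\chi,v)$, where $\chi$ is primitive of conductor $q\le T$ and $|v|\le2U$. Integration over such pairs means summation over $\chi$ and integration over $v$. Let $\X_0=\{q=1,\,|v|\le R\}$ and $\X_2=\{q>R\}$, and let $\X_1$ consist of the remaining pairs. The next construction is related to Green's approximant for the primes \cite{Gr}.

\begin{lemma}\label{l10}
Let $\beta$ be a convolution of at most seven atoms, supported on $n\asymp N$, where $x^{2/3}\ll N\ll x$. Then $\beta=\beta^\flat+\beta_0+\beta_1+\beta_2$, where $\beta^\flat$ is uniform and
$$\beta_j(n)=w_0(n)\sum_{g\mid n,\ g\le T}\int_{\X_j}\lambda_g(\chi,v)\chi(n/g)n^{iv}.$$
Here $w_0$ is a weight at scale $N$, and
\begin{equation}\label{lam}
\int|\lambda_g|+R\int_{\X_1}|\lambda_g|\ll(L\tau(g))^C.
\end{equation}
\end{lemma}

\begin{proof}
We use the Hal\'asz--Montgomery argument. Let $\mathcal Y$ be a set of pairs of measure at most $x^{c_0}$, and let $x^{\sigma/2}\le X\ll x$. Then
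\begin{equation}\label{HM}
\int_{\mathcal Y}\Bigl|\sum_{n\asymp X}b_n\overline\chi(n)n^{-1-iv}\Bigr|^2\ll\sum_n\frac{|b_n|^2}n.
\end{equation}
Indeed, after duality and smoothing, Lemma~\ref{l2} bounds the kernel by $\mathbf 1_{\chi=\chi'}(1+|v-v'|)^{-2}+x^{-c_0}$, and Schur's test applies.

Put $Y_g(\chi,v)=\sum_n\beta(gn)\overline\chi(n)n^{-1-iv}$. Let $\X$ be the set where $\max_{g\le T}|Y_g|\ge T^{-4}$. By \eqref{HM}, its measure is at most $T^{10}$. We claim that $Y_g\mathbf 1_\X$ satisfies \eqref{lam}.

Write $\beta=\gamma_1*\gamma_2*\gamma_3$, with variables $n_1,n_2,n_3$, and fix $g_1=(n_1,g)$ and $g_2=(n_2,g/g_1)$. This expresses $Y_g$ as a sum of $\tau_3(g)$ products of three Dirichlet polynomials. In each factor the variable is restricted to be coprime to a divisor of $g$.

If $\beta$ has a long smooth atom, take it as $\gamma_1$. By Lemma~\ref{l2} the first factor is $\ll\mathbf 1_{q=1}(1+|v|)^{-2}+x^{-c_0}$. Trivial bounds for the other two give the claim.

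Otherwise we can take $\gamma_1,\gamma_2$ to be long M\"obius atoms, and then $\gamma_3$ has length $\gg x^{1/6}$. Apply Cauchy's inequality and \eqref{HM} to the last two factors. The first factor is $O(1)$, and it is $O(\tau(g)^2/R)$ for $q\le R$. To see the latter bound, write $\mu\mathbf 1_{(\cdot,g')=1}$ as the convolution of $\mu$ with the indicator of $l\mid g'^\infty$. Use Lemma~\ref{l1}(d) for $l\le x^{\sigma/4}$ and $\sum_ll^{-1/2}\ll\tau(g)^2$ for the rest. The claim is proved.

Let $\psi$ be the character modulo $t=ql\le T$ induced by the primitive character $\chi$ modulo $q$. Put
\begin{equation}\label{gauss}
\mathcal G_\psi(n)=\sum_{b\bmod t}\overline\psi(b)e(bn/t)=\mathcal G_\chi(1)\sum_{g\mid(n,l)}g\,\mu(l/g)\overline\chi(l/g)\chi(n/g).
\end{equation}
These periodic functions are mutually orthogonal, and $\mathcal G_\psi$ has mean square $\varphi(t)$. Let $b_\psi(v)=\sum_n\beta(n)\overline{\mathcal G_\psi(n)}n^{-1-iv}$, so that $|b_\psi|\le\sqrt q\sum_{g\mid l}|Y_g|$. Choose $w_0$ equal to $1$ on the support of $\beta$, and define
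$$\beta^\flat(n)=\beta(n)-\frac{w_0(n)}{2\pi}\sum_{t\le T}\ \sum_{\psi\bmod t}\frac{\mathcal G_\psi(n)}{\varphi(t)}\int_{(\chi,v)\in\X}b_\psi(v)n^{iv}dv.$$
By \eqref{gauss}, the subtracted term has the required form, with
$$|\lambda_g|\ll L\sum_{l\le T,\ g\mid l}\frac gl\sum_{g'\mid l}|Y_{g'}|\mathbf 1_\X.$$
This proves \eqref{lam}, and shows that $\beta^\flat$ is moderate.

Put $\tilde w(v)=\int w_0(y)y^{iv}dy$. For $|v_0|\le U$, Mellin inversion, Lemma~\ref{l2} and orthogonality give
$$\sum_n\beta^\flat(n)\overline{\mathcal G_\psi(n)}n^{-iv_0}=\frac1{2\pi}\int_{(\chi,v)\notin\X}b_\psi(v)\tilde w(v-v_0)dv+O(NT^{16}x^{-c_0})\ll NT^{-3}.$$
For $(b,t)=1$, the function $e(-bn/t)$ is the average of $\overline{\psi(b)\mathcal G_\psi(n)}$ over $\psi\bmod t$. Hence $\beta^\flat$ is uniform.
\end{proof}

\begin{lemma}\label{l11}
For every $A$ there are $B$ and $A_0$ such that, under \eqref{par}, $\N(\Lambda-\Lambda_R)\ll L^{-A}$.
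\end{lemma}

\begin{proof}
Apply Heath-Brown's identity of order $4$ \cite[Proposition~13.3]{IK} and a smooth dyadic partition. On $[x/4,8x]$ this writes $\Lambda$ as a combination of $O(L^8)$ convolutions of at most eight atoms, with coefficients $O(L)$.

A convolution with at least three long atoms has the form $\alpha*\beta$, where $\alpha$ is the shortest long atom, so that $M\ll x^{1/3}$. Decompose $\beta$ by Lemma~\ref{l10}. Lemma~\ref{l9} handles $\alpha*\beta^\flat$. By \eqref{triv} and \eqref{lam}, $\N(\alpha*\beta_1)\ll L^C/R$.

\emph{Large conductors.} Expand $\N(\alpha*\beta_2)^2$. By \eqref{triv} we need only consider coprime $d,d'$. Fix $m,g,\chi,v$ and their primed counterparts, where by symmetry $q\ge q'$. Put $h=mg$, $h'=m'g'$ and $l=(h,h')$.

The conditions $h\mid d\ell-a$ and $h'\mid d'\ell-a$ force $l\mid a(d'-d)$. If they are soluble, then $\ell=\ell_0+j[h,h']$, where $j\asymp X=x/(D[h,h'])\ge x^{1/4}$. The characters are evaluated at linear forms $uj+b$ and $u'j+b'$ with
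$$u=dh'/l,\qquad ub'-u'b=a(d'-d)/l.$$
The remaining factor is $\ell^{i(v-v')}$ times a function of variation $O(T^3)$. By Lemmas~\ref{l2} and~\ref{l4}, the sum over $j$ is
$$\ll X\Bigl(Lq^{-1/2}(d,q)(h',q)\bigl(a(d'-d)/l,(qq')^2\bigr)+T^3x^{-c_0}\Bigr).$$
The second term is negligible. The first, summed over $d\ne d'$, is $\ll xDLq^{-1/3}(h',q)/(hh')$. Now integrate over the primed variables and then over the unprimed ones, using \eqref{lam}. We obtain $\N(\alpha*\beta_2)^2\ll L^CR^{-1/4}$.

\emph{Divisor sums.} Let $b$ be the sum of the terms $\alpha*\beta_0$, the convolutions with at most two long atoms, and $-\Lambda_R$. Then
$$b(n)=\sum_{h\mid n}\Psi_h(n),\qquad\Psi_h^{(j)}\ll(L\tau(h))^C(R/x)^j\quad(j\le2).$$
In every constituent $h\le x^{0.4}$, except in those of the form $\alpha_0*w_1*w_2$. There $w_1,w_2$ are long smooth atoms, $w_1$ being the shorter, and $\alpha_0$ is supported on $h_0\ll x^{6\sigma}$. For these we take $h=h_0m\le x^{0.51}$, where $m$ is the variable of $w_1$.

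Put $\Omega_t=\sum_{t\mid h}\Psi_h/h$, so that $\Omega_t\ll(L\tau(t))^C/t$. We claim that
\begin{equation}\label{Om}
\Omega_t(y)\ll L^C/R\qquad(t\le R,\ x/3\le y\le7x).
\end{equation}
Average our decomposition of $\Lambda-\Lambda_R$ against $e(n/t)$, using a smooth bump of width $x/R^2$ about $y$. The sequence $b$ gives $\Omega_t(y)+O(L^C/R)$. Every other term gives $O(L^C/R)$:
\begin{itemize}
\item $\Lambda-\Lambda_R$, by the Siegel--Walfisz theorem;
\item $\alpha*\beta^\flat$, by Mellin inversion and uniformity;
\item $\alpha*\beta_1$, by Lemma~\ref{l1}(a);
\item $\alpha*\beta_2$, by Lemma~\ref{l2}, since a primitive character of conductor $q>t$ is orthogonal to every function of period $t$.
\end{itemize}
This proves \eqref{Om}.

For coprime $d,d'$, let $\varrho(h,h')$ be the density of the $\ell$ with $h\mid d\ell-a$ and $h'\mid d'\ell-a$. Then $\sum_\ell w_*(\ell)b(d\ell-a)\overline{b(d'\ell-a)}$ equals
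\begin{equation}\label{cor}
\sum_{h,h'}\varrho(h,h')\int w_*(y)\Psi_h(dy-a)\overline{\Psi_{h'}(d'y-a)}\,dy+O(x^{0.9}).
\end{equation}
For two constituents with $h,h'\le x^{0.4}$ this is trivial. Otherwise, suppose the first one is $\alpha_0*w_1*w_2$, and fix $h_0,h'$. The condition $h'\mid d'\ell-a$, if soluble, reads $\ell\equiv\ell_1\pmod{h'}$. So we are counting, with a smooth weight, the solutions of
$$h_0mn\equiv d\ell_1-a\pmod{dh'}.$$
Here $(d\ell_1-a,dh')$ divides $a(d-d')$, so it is $x^{o(1)}$. Lemma~\ref{l3} and partial summation give the main term of \eqref{cor}, with error $x^{o(1)}(h'^{1/2}+x^{1/2}h'^{-1/2})$. Summing over $h_0$ and $h'$ proves \eqref{cor}.

If $(hh',dd')=1$, then
$$\varrho(h,h')=\frac{\mathbf 1_{(h,h')\mid a(d-d')}}{[h,h']}=\frac1{hh'}\sum_{t\mid(h,h')}c_t(a(d-d')).$$
Using this expression for all $h,h'$ changes \eqref{cor} by $O(xL^C/(DP))$. Also $\sum_{d\ne d'}|c_t(a(d-d'))|\ll D^2\tau(t)$. By \eqref{triv} and \eqref{Om},
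$$\N(b)^2\ll\sum_t\tau(t)\max_y|\Omega_t(y)|^2+L^C/P\ll L^C/R.$$
It remains to take $B$ large enough.
\end{proof}

\section{Proofs of the theorems}

\begin{proof}[Proof of Theorem~\ref{t2}]
Here $C$ may depend on $\varkappa$. We shall choose $A=A(\varkappa)$, and take $B,A_0$ from Lemma~\ref{l11}. Put
$$u_i=(3/4)^i(\LL-\sqrt\LL),\qquad y_i=\exp(Le^{-u_i}).$$
For those $i\ge1$ with $u_i\ge\sqrt\LL$, let $I_i=(y_{i-1},y_i]$ and $K_i=\lceil5A_0\LL/u_i\rceil$. Let $\omega_i(k)$ be the number of primes in $I_i$ that divide $k$. Conditions \eqref{par} hold for
\begin{equation}\label{choice}
P\in I_i,\qquad P_1=y_i^2,\qquad K=K_i,\qquad J=\lfloor e^{u_i/4}\rfloor.
\end{equation}
They still hold when $x$ is replaced by any $x'\in[x^{1/2},x]$.

\emph{Integers with few prime factors.} Call $k$ \emph{exceptional} if $\omega_i(k)\le K_i$ for all $i$. Put $\rho_i=\LL/u_i^2\le1$ and $h(k)=\tau(k)^\varkappa\prod_i\rho_i^{\omega_i(k)}$. Since the $u_i$ form a geometric progression,
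$$\sum_iK_i\ln\frac1{\rho_i}\ll\sqrt\LL,\qquad\sum_{p\le x}\frac{h(p)}p\ll\sqrt\LL+\sum_i\rho_iu_i\ll\sqrt\LL.$$
In particular, $|f(k)|\le e^{O(\sqrt\LL)}h(k)$ for exceptional $k$.

For the sum with $\Lambda$ use Lemma~\ref{l1}(b); higher prime powers are negligible. For $\Lambda_R$, the formula $c_t(n)=\sum_{l\mid(t,n)}l\mu(t/l)$ gives $\Lambda_R(n)\ll\LL^2\sum_{l\mid n,\,l\le R}1$. For each $l$, remove the factor $(l,a)$ from $n+a$ and use Lemma~\ref{l1}(a). Altogether, the exceptional $k=n+a$ contribute $\ll xL^{-1}e^{O(\sqrt\LL)}$. The constant in the exponent depends only on $\varkappa$.

\emph{The other integers.} We use an exact decomposition of Ramar\'e type; compare \cite[\S\,2]{Hu}. Let $\delta=L^{-A_3}$. Divide each $I_i$ into cells $(P',P]$ with $1+\delta/2\le P/P'\le1+\delta$. For each cell, let $d$ run through the products $pq_1\cdots q_{K_i}$ of primes with
$$P'<p\le P<q_1<\dots<q_{K_i}\le y_i.$$
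Put $g(\ell)=f(\ell)\binom{\omega_i(\ell)+K_i}{K_i}^{-1}$ if $\ell$ has no prime factor in $(y_{i-1},P]$ and $\omega_j(\ell)\le K_j$ for all $j<i$. Otherwise put $g(\ell)=0$. Define
$$f_1(k)=\sum_i\ \sum_{\text{cells}}\ \sum_{d\ell=k}f(d)g(\ell).$$
The sum of the moduli of these terms is at most $\tau(k)^{2\varkappa+1}$.

Suppose that $k$ has no divisor $p_1p_2$ with primes $y_0<p_1\le p_2\le(1+\delta)p_1$. If $k$ is exceptional, then $f_1(k)=0$. If not, then $f_1(k)=f(k)$. Indeed, $i$ must be the first index with $\omega_i(k)>K_i$, the prime $p$ must be the least prime factor of $k$ in $I_i$, and the binomial coefficient counts the choices of the $q_j$. Only $O(\delta xL)$ integers $k\le2x$ have such a divisor $p_1p_2$.

Split $d$ into ranges $(D,(1+\delta)D]$. Replace the condition $1\le d\ell-a\le x$ by $2^{-j_0}x/D<\ell\le x/D$, where $2^{-j_0}\asymp\delta$. This affects $O(\delta x)$ further values of $k$. By Cauchy's inequality, all these changes cost $O(x\delta^{1/2}L^C)$. This is $O(x/L)$ for a suitable $A_3=A_3(\varkappa)$.

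We are left with $O(L^3\delta^{-2})$ sums of the form
$$\sum_{x'/D<\ell\le2x'/D}g(\ell)\sum_df(d)(\Lambda-\Lambda_R)(d\ell-a),\qquad\delta x\ll x'\le x.$$
Here $|f(d)|\le2^{\varkappa(K_i+1)}\le L$ and $|g|\le\tau^\varkappa$. Apply Cauchy's inequality and Lemma~\ref{l11} at the scale $x'$, with the parameters \eqref{choice}. Each sum is $O(xL^{C-A})$. Choosing $A$ large in terms of $\varkappa$ and $A_3$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t1}]
Apply Theorem~\ref{t2} to $f=1/\tau$. We have to evaluate
$$\sum_{t\le R}\frac{\mu(t)}{\varphi(t)}\sum_{k\le x}\frac{c_t(k-a)}{\tau(k)}.$$
Let $g\mid t$, and let $\chi$ be a non-principal character modulo $t/g$. The series $\sum_k\chi(k)\tau(gk)^{-1}k^{-s}$ is $L(s,\chi)^{1/2}$ times a function that is regular and $O(R)$ for $\operatorname{Re}s\ge3/4$. The classical zero-free region and Siegel's theorem give $\sum_{k\le x/g}\chi(k)/\tau(gk)\ll xR^{-10}$.

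We may therefore replace $c_t(k-a)$ by the mean of $c_t(bk-a)$ over the reduced classes $b\bmod t$. This mean equals $c_t(k)c_t(a)/\varphi(t)$. Since $|c_t(k)|\le(t,k)$, extending the sum to all $t$ costs $O(xR^{-1/2})$. Thus, taking $B\ge2$,
$$\sum_{p\le x}\frac{\ln p}{\tau(p+a)}=\sum_{k\le x}\frac{\mathfrak S(k)}{\tau(k)}+O\Bigl(\frac xLe^{c\sqrt\LL}\Bigr),\qquad\mathfrak S(k)=\prod_p\Bigl(1-\frac{c_p(k)c_p(a)}{(p-1)^2}\Bigr).$$
Here $\mathfrak S(k)\ge0$, and
$$\sum_k\frac{\mathfrak S(k)}{\tau(k)k^s}=\prod_{p\mid a}\frac p{p-1}\ \prod_{p\nmid a}\frac p{p-1}\Bigl(p^s\ln\frac{p^s}{p^s-1}-\frac1{p-1}\Bigr)=\zeta(s)^{1/2}\mathcal H(s).$$
The function $\mathcal H$ is regular and bounded for $\operatorname{Re}s\ge3/4$, and $\mathcal H(1)=\sqrt\pi\,\mathcal K(a)$. By the Selberg--Delange theorem \cite[Chapter~II.5]{Te},
$$\sum_{p\le x}\frac{\ln p}{\tau(p+a)}=\mathcal K(a)\frac x{\sqrt{\ln x}}+O\Bigl(\frac x{\ln x}e^{c\sqrt{\ln\ln x}}\Bigr).$$
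Theorem~\ref{t1} follows by partial summation.
\end{proof}

\end{document}
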